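# The topological expansion of the HCIZ integral beyond the radius 2/27

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for large $N$ and arbitrary complex matrices of spectral radius at most one, the Harish-Chandra–Itzykson–Zuber integral has no zeros in $|z|<1/8$. On this disc its free energy has an all-order expansion in monotone Hurwitz numbers. The statement is false for every radius larger than $1/4$. For holomorphy of the genus series in the one-sided model, we show that the optimal constant is exactly $1/4$.

## 1. Results

Let $A=\operatorname{diag}(a_i)$ and $B=\operatorname{diag}(b_j)$ be complex $N\times N$ matrices with $|a_i|,|b_j|\le1$, and put
$$I_N(z)=\int_{U(N)}e^{zN\operatorname{Tr}AUBU^*}\,dU,\qquad F_N(z)=N^{-2}\log I_N(z),\quad F_N(0)=0 .$$
For general matrices the integral depends only on the eigenvalues. If the spectral radii are at most $M$, all radii in $z$ are multiplied by $M^{-2}$.

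For $\alpha,\beta\vdash d$, the monotone double Hurwitz number $\vec H_g(\alpha,\beta)$ counts transitive factorizations $\sigma\sigma'\tau_1\cdots\tau_n=\mathrm{id}$ in $S_d$. Here $\sigma,\sigma'$ have cycle types $\alpha,\beta$, the $\tau_i$ are transpositions whose larger entries weakly increase, and $n=2g-2+\ell(\alpha)+\ell(\beta)$. For probability measures $\mu,\nu$ on the closed unit disc, let $m_k(\mu)=\int x^k d\mu$ and $m_\alpha=\prod m_{\alpha_i}$, and set
$$C_{g,d}=\frac1{d!}\sum_{\alpha,\beta\vdash d}(-1)^{\ell(\alpha)+\ell(\beta)}\vec H_g(\alpha,\beta)\,m_\alpha(\mu)m_\beta(\nu),\qquad C_g(z;\mu,\nu)=\sum_{d\ge1}C_{g,d}z^d .$$

### Previous results

Theorem 0.1 of Goulden, Guay-Paquet and Novak [1] states that $F_N\sim\sum_g N^{-2g}C_g$, with holomorphic coefficients, for $|z|<\frac2{27}M^{-2}$. It concerns the *one-sided* model, in which the limiting moments of $B$ are $-\delta_{1k}$, and it is quoted from an early version of [2].

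The published version of [2] proves the following instead.

- Each $C_g$ converges for $|z|<1/54$.
- The unsigned series $\sum_d \frac{z^d}{d!}\sum_{\alpha,\beta}\vec H_g(\alpha,\beta)$ has radius of convergence at most $2/27$.
- If $I_N$ is assumed to have no zeros in $|z|<R$, then $F_N\to C_0$ for $|z|<\min(R,1/54)$.

Expansions for small real parameters were obtained in [3, 4]. The strongest result I know for complex parameters is Novak's [5]: there is an unspecified $\varepsilon\in(0,2/27)$ such that non-vanishing (for all $N$) and the all-order expansion hold for $|z|\le\varepsilon$. The upper bound on the zero-free radius recorded there is $\pi$.

### New results

Write $\mu_A,\mu_B$ for the empirical spectral measures.

**Theorem 1.** *Every $C_g(z;\mu,\nu)$ converges for $|z|<1/8$. There are absolute constants $N_0$ and $K_0,K_1,\dots$ such that, for all $N\ge N_0$, all $A,B$ as above, all $|z|<1/8$ and all $k\ge0$, we have $I_N(z)\neq0$ and*
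$$\Big|F_N(z)-\sum_{g=0}^k\frac{C_g(z;\mu_A,\mu_B)}{N^{2g}}\Big|\le\frac{K_k}{N^{2k+2}\,(1-8|z|)^{20k+21}} .$$

This removes the one-sidedness assumption of [1] and passes the value $2/27$, which no argument by absolute summation can do. As in [5], we use empirical measures, since limiting moments alone do not determine corrections of order $N^{-2g}$.

**Theorem 2.** *Suppose that $I_N$ has no zeros in $|z|<\rho$ for all large $N$ and all $A,B$. Then:*

*(a) Theorem 1 holds with $8$ replaced by $1/\rho$, with constants depending on $\rho$;*

*(b) $\rho\le1/4$.*

**Theorem 3.** *Under the hypotheses of [1, Theorem 0.1], every $C_g$ is holomorphic for $|z|<\frac14M^{-2}$. The constant $\frac14$ is best possible.*

Thus the optimal radius for the expansion equals the zero-free radius and lies in $[1/8,1/4]$. I expect it to be $1/4$, but do not prove this. The constant $N_0$ comes from a compactness argument and is not computed.

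**Method.** A zero of $I_N$ gives a sum of $N$ exponentials with $N$ zeros in a small disc. We construct the planar spectral curve with explicit bounds (§§2–4), and use it to turn such a sum into a contradiction between winding numbers (§5). The description of this curve by two mutually inverse functions goes back to Matytsin and Zinn-Justin [6, 7]. In §6 we adapt the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [8].

## 2. Two lemmas

Throughout §§2–5, $r=1/\sqrt8$. Let $a$ be a mean-zero random variable taking finitely many values in an open disc $D$ with centre $o$ and radius $r$. Write $\|\cdot\|_a$ for the $L^2$ norm with respect to its law, and $\sigma=\|a\|_a$. Then $\sigma^2+|o|^2<r^2$, so $D\subset\{|x|<2r\}$. Put
$$G(x)=\mathbb E\frac1{x-a},\qquad \chi(\varrho)=\frac{2r}{\varrho+\sqrt{\varrho^2-4r^2}}\quad(\varrho>2r).$$
Möbius maps preserve discs, and discs are convex. Hence
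$$h(x):=x-1/G(x)\in D\qquad(x\notin D).$$
The first lemma gives bounds for Voiculescu's $R$-transform, evaluated at $1/s$.

**Lemma 4.** *There is a holomorphic $\omega:\{|s|>2r\}\to D$ with $\omega(\infty)=0$ such that $X(s)=s+\omega(s)$ satisfies $G(X(s))=1/s$. The variable $v_s=s/(X(s)-a)-1$ has mean zero. With $\chi=\chi(|s|)$,*
$$\|v_s\|_a\le\chi,\qquad|\omega|\le r\chi,\qquad|\omega'|\le\frac{\chi^2}{1-\chi^2},\qquad\frac1{|X'|}\le1+\chi^2 .$$
*For all $\tau,\xi\in\mathbb C$,*
$$\mathbb E\log\Big|\frac{X-\tau s-a}{X-a}\Big|\le\tfrac12\log\big(|1-\tau|^2+\chi^2|\tau|^2\big),\tag{1}$$
$$\mathbb E\log|X-a|\ge\log|s|-\tfrac12\log(1+\chi^2),\qquad \mathbb E\log|\xi-a|\le\tfrac12\log(|\xi|^2+r^2).\tag{2}$$

*Proof.* The map $u\mapsto h(s+u)$ sends $\overline D$ into $D$. By Rouché's theorem it has a unique, simple fixed point $\omega(s)$. This gives $G(X)=1/s$ and $\mathbb Ev_s=0$, and $\omega(\infty)=h(\infty)=0$.

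Write $v=v_s$ and $k=\|v\|_a^2$. We have
$$(a-o)(1+v)=(\omega-o)+(X-o)v .$$
Taking norms and using Cauchy–Schwarz,
$$r^2(1+k)\ge|\omega-o|^2+k|X-o|^2\ge\frac{k\,|s|^2}{1+k}.$$
So $\sqrt k\notin(\chi,1/\chi)$. Since $k\to0$ as $s\to\infty$, continuity gives $\sqrt k\le\chi$.

The other three bounds follow from $\omega=\mathbb E[av]$ and $1/X'=1+\mathbb Ev^2$. Inequalities (1) and (2) are Jensen's inequality for $|1-\tau(1+v)|^2$, $|1+v|^2$ and $|\xi-a|^2$. ∎

Let $\|\cdot\|$ be the norm of the Hardy space $H^2(D)$, with $\|1\|=1$, and define
$$\mathcal Df(x)=\mathbb E\frac{f(x)-f(a)}{x-a}.$$

**Lemma 5.** *Let $m$ be holomorphic on $D$ with $r\sup|m|\le T<\frac12$, and let $F\in H^2(D)$. There is a unique $f\in H^2(D)$ with $\mathcal Df=mf+F$ and $\mathbb Ef(a)=0$. It depends holomorphically on $m$ and $F$, and*
$$\|f\|\le\frac{2r\|F\|}{1-2T},\qquad\|f\|_a\le\frac{r\|F\|}{\sqrt{1-2T}} .$$

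*Proof.* Let $\Pi$ be the orthogonal projection of $L^2(\partial D)$ onto $H^2(D)$. Then $\mathcal Df=\Pi(Gf)$, and $\mathbb Ef(a)$ is the coefficient of $(x-o)^{-1}$ in $Gf$.

Put $\mathcal J\varphi=\Pi(\varphi/G)$. Since $|1/G|=|x-h|\le2r$ on $\partial D$, we have $\|\mathcal J\|\le2r$. The function $G\mathcal J\varphi-\varphi$ contains only powers $\le-2$ of $x-o$. Therefore $\mathcal D\mathcal J\varphi=\varphi$ and $\mathbb E(\mathcal J\varphi)(a)=0$. Projecting the identity $\mathcal Df/G=f-G^{-1}\mathbb E[f(a)/(x-a)]$ gives $\mathcal J\mathcal Df=f-\mathbb Ef(a)$.

The problem is thus equivalent to $f=\mathcal J(mf+F)$. The Neumann series proves everything except the last bound.

For that bound, rescale $D$ to the unit disc and let $\varphi_a=(f-f(a))/(x-a)$. Since $x\varphi_a-f=a\varphi_a-f(a)$,
$$\begin{aligned}2\operatorname{Re}\langle x\varphi_a,f\rangle-\|f\|^2&=\|\varphi_a\|^2-\|a\varphi_a-f(a)\|^2\\&=(1-|a|^2)\|\varphi_a\|^2+|f(a)|^2-2\operatorname{Re}\big(f(0)\overline{f(a)}\big).\end{aligned}$$
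Averaging and undoing the scaling gives $\|f\|_a^2+\|f\|^2\le2r\|f\|\|\mathcal Df\|$. Hence
$$\|f\|_a^2\le2r\|F\|\|f\|-(1-2T)\|f\|^2\le\frac{r^2\|F\|^2}{1-2T}.\qquad∎$$

## 3. The planar curve

Let $a,b$ be independent variables as in §2. Labels $A,B$ distinguish the objects attached to them.

**Proposition 6.** *There are functions $g_A,g_B$, holomorphic and bounded by $1$ on the disc of radius $1.2$ about $0$, and a holomorphic function $q$ on $1/1.32<|s|<1.32$ with $|q|<0.05$, with the following properties. The functions*
$$x(s)=X_A(s),\qquad t(s)=\frac{1+q(s)}s,\qquad y(s)=X_B(t(s))$$
*satisfy, near $|s|=1$,*
$$y=G_A(x)+g_A(x),\qquad x=G_B(y)+g_B(y).\tag{3}$$
*On $|s|=1$ we have $|q|<0.037$ and $|q'|<0.142$.*

*Proof.* **Step 1: a fixed point.** Consider pairs $(g_A,g_B)$ in the disc algebras of $D_A,D_B$ with $|g_A|\le0.38\sigma_B$ and $|g_B|\le0.38\sigma_A$. Then
$$r|x-g_B|\le r^2\big(1+\sqrt{1+0.38^2}\big)<0.26\quad(x\in\overline{D_A}),\qquad r|x-g_B|<0.472\quad(|x|\le1.2).$$
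On functions of $(x,y)$, let $\mathcal D_A$ act in $x$ and $\mathcal D_B$ in $y$, and put
$$L_A=\mathcal D_A-y+g_A(x),\qquad L_B=\mathcal D_B-x+g_B(y).$$
Lemma 5, with $F=m=x-g_B$, gives $W(x,y)=1+w(x,y)$ with $L_BW=0$ and $\mathbb E_bW=1$. It is holomorphic in $|x|\le1.2$ with values in $H^2(D_B)$, and
$$\|w(x,\cdot)\|_b\le\frac{0.26}{\sqrt{0.48}}<0.38\quad(x\in\overline{D_A}),\qquad\|w(x,\cdot)\|_b<2\quad(|x|\le1.2).\tag{4}$$
Define $\widetilde W$ symmetrically, by $L_A\widetilde W=0$ and $\mathbb E_a\widetilde W=1$. By (4), the map
$$(g_A,g_B)\longmapsto\big(\mathbb E_b[bW(x,b)],\ \mathbb E_a[a\widetilde W(a,y)]\big)$$
preserves our closed convex set. It is continuous. It is compact because its values are holomorphic and bounded by $2r$ on the disc of radius $1.2$. By Schauder's theorem it has a fixed point, which we now use.

**Step 2: $W=\widetilde W$.** The commutators $[\mathcal D_A,x]=\mathbb E_a$ and $[\mathcal D_B,y]=\mathbb E_b$ give $[L_B,L_A]=\mathbb E_a-\mathbb E_b$. Put
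$$V=L_AW,\qquad\epsilon(y)=\mathbb E_aW-1,\qquad Z=W-(1+\epsilon)\widetilde W .$$
The fixed-point equations give
$$L_BV=\epsilon,\quad \mathbb E_bV=0;\qquad L_AZ=V,\quad\mathbb E_aZ=0;\qquad\mathcal D_B\epsilon=\mathbb E_a[aZ],\quad\mathbb E_b\epsilon=0 .$$
The formula for $\mathcal D_B\epsilon$ comes from averaging $L_BW=0$ over $x=a$. Apply Lemma 5 to each of these three systems, integrating in the other variable. We obtain
$$\|\epsilon\|\le2r\cdot r\cdot\frac r{\sqrt{0.48}}\cdot\frac{2r}{0.48}\,\|\epsilon\|\le0.2\,\|\epsilon\| .$$
So $\epsilon=V=Z=0$. In particular, $w(a,b)$ has mean zero in each variable separately.

**Step 3: the size of $w$.** The function $f=w(a,\cdot)-w(0,\cdot)$ solves
$$\mathcal D_Bf=(a-g_B)f+aW(0,\cdot).$$
Lemma 5 gives $\|W(0,\cdot)\|\le(1-0.76r^2)^{-1}=1/0.905$. Since $\mathbb E_aw=0$, a second application gives
$$\|w\|_{a,b}\le\|w(a,b)-w(0,b)\|_{a,b}\le\frac{r^2}{0.905\sqrt{0.48}}<\frac15 .$$

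**Step 4: the curve.** For $x=X_A(s)$ and $y=X_B(t)$,
$$\mathbb E\frac{W(a,b)}{(x-a)(y-b)}=\frac{1+E(s,t)}{st},\qquad E(s,t)=\mathbb E[w\,v^A_sv^B_t],\tag{5}$$
and $|E(s,t)|\le\chi(|s|)\chi(|t|)/5$.

The function $\log\chi(e^u)$ is convex. Checking the endpoints therefore shows that $\chi(\varrho)\chi(0.95/\varrho)<0.241$ on $[1/1.32,1.32]$. By Rouché's theorem, $q=E(s,(1+q)/s)$ has a unique solution with $|q|<0.05$, and it is holomorphic in $s$.

On $|s|=1$ we get $|q|\le\chi(1)\chi(0.95)/5<0.037$. The Schwarz lemma, applied to $q(e^u)$ on a strip, gives $|q'|\le0.05\pi/(4\log1.32)<0.142$ there.

With $t=(1+q)/s$, the expression (5) equals $1$. On $|s|=1$, Lemma 4 gives $|x|,|y|<1.2$ and $\|v_s^A\|_a,\|v_t^B\|_b<0.44$. Put $Y=G_A(x)+g_A(x)$. The equation $L_AW=0$ reads
$$(Y-b)W(x,b)=\mathbb E_a\frac{W(a,b)}{x-a}.$$
Substituting this in (5),
$$0=(Y-y)\,\mathbb E_b\frac{W(x,b)}{y-b}=\frac{Y-y}t\Big(1+\mathbb E_b[w(x,b)v_t^B]\Big).$$
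The last factor is nonzero by (4), so $Y=y$. The second identity in (3) follows by symmetry. ∎

## 4. Phase estimates

Now let $a,b$ be uniform on $\{a_1,\dots,a_N\}$ and $\{b_1,\dots,b_N\}$. Put
$$e(s)=g_A(x(s))=y-1/s=q/s+\omega_B(t).$$
On $|s|=1$, Lemma 4 and Proposition 6 give
$$\begin{gathered}
\chi(1)^2<0.172,\qquad|\omega_A|<0.147,\qquad|\omega_A'|<0.208,\\
|t|>0.963,\qquad\chi(|t|)^2<0.192,\qquad|\omega_B(t)|<0.155,\qquad|\omega_B'(t)|<0.237,\\
|e|<0.192,\qquad|e'|<0.179+0.237\cdot1.179<0.46,\\
|g_A'(x)|<0.46\cdot1.172<0.54,\qquad|g_B(y)|=\Big|\omega_A+\frac{sq}{1+q}\Big|<0.186 .
\end{gathered}\tag{6}$$

Both $x$ and $y$ have the form $u+\theta(u)$ with $|\theta|<0.2$ and $|\theta'|<0.5$, where $u=s$ or $u=1/s$ respectively. So, for a small absolute $\delta>0$, they are uniformly bi-Lipschitz on $1\le|s|\le1+2\delta$. Each circle $|s|=\varrho$ in this annulus is mapped onto the boundaries of starlike domains $\Omega_A(\varrho)$ and $\Omega_B(\varrho)$.

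These domains lie between the discs of radii $0.8$ and $1.2$ about $0$, so they contain all the $a_i$ and $b_j$. The first increases with $\varrho$ and the second decreases. The bounds on $g_A,g_A',g_B$ extend to the interiors by the maximum principle.

Let $\Gamma_A,\Gamma_B$ be primitives of $g_A,g_B$, with $\Gamma_A(0)=0$, and set
$$P(x)=e^{N\Gamma_A(x)}\prod_i(x-a_i),\qquad Q(y)=e^{N\Gamma_B(y)}\prod_j(y-b_j).$$
By (3), $P(x)Q(y)e^{-Nxy}$ is a nonzero constant on the curve. Choose $\Gamma_B(0)$ so that this constant is $1$. Define
$$U(x)=\tfrac1N\log|P(x)|,\qquad\Phi(x,y)=\tfrac1N\log|P(x)Q(y)e^{-Nxy}| .$$

**Lemma 7.** *There are absolute constants $c,\delta>0$ with the following property. Let $1\le|s|=|s_1|\le1+2\delta$, and write $x=x(s)$, $y=y(s)$, $x_1=x(s_1)$, $\hat x=x-\frac34s$. For $0\le\tau\le\frac34$ and $0\le\lambda\le1$:*

1. $\Phi(x_1,y)\ge c|s-s_1|^2$;
2. $x-\tau s\in\overline{\Omega_A(|s|)}$ *and* $\Phi(x-\tau s,y)\le-c\tau^2$;
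3. $U(\hat x)+\operatorname{Re}\big((x_1-\hat x)\lambda y\big)\le U(x_1)-c$;
4. $\Phi(\hat x,\lambda y)\le-c$.

*Proof.* We treat $|s|=1$. On the other circles each bound in (6) changes by $O(\delta)$, uniformly, by Cauchy's estimates. The numerical comparisons below have positive margins, so the same proof applies.

(1) Let $d=|s-s_1|$, and let $\theta$ be the length of the shorter arc from $s$ to $s_1$. Integrating $(y(u)-y(s))\,dx(u)$ along it gives
$$\Phi(x_1,y)=\frac{d^2}2+\operatorname{Re}\int_s^{s_1}\Big(\frac1u-\frac1s\Big)d\omega_A(u)+\operatorname{Re}\int_s^{s_1}(e(u)-e(s))\,dx(u).$$
As a function of $1/u$, $\omega_A$ is holomorphic on the closed unit disc with derivative at most $0.208$. Integrating along a chord bounds the first integral by $0.104d^2$. It also gives $|x_1-x|\le1.208d$.

If $\theta\le\pi/2$, the second integral is at most $0.46\cdot1.208\,\theta^2/2\le0.35d^2$ in modulus. If $\theta\ge\pi/2$, it is at most $0.192\cdot1.208(\theta+d)\le0.35d^2$, because $\theta\le\pi d^2/4$ and $d\ge\sqrt2$. Hence $\Phi(x_1,y)\ge0.04d^2$.

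(2) Suppose that $x-\tau s=x(u)$ with $|u|=1$ and $0<\tau\le1$. Then $\ell=|u-(1-\tau)s|\ge\tau$ satisfies $\ell\le0.208|u-s|\le0.416\,\ell$, which is impossible. Since $x-s\in\Omega_A(1)$, the segment lies in the domain.

From (1) of §2, the bounds (6) and the identity $sy=1+sg_A(x)$, we get
$$\Phi(x-\tau s,y)\le j(\tau):=\tfrac12\log\big((1-\tau)^2+0.172\tau^2\big)+\tau+0.27\tau^2 .$$
Here
$$j'(\tau)=\frac{\tau\,(-0.288+0.092\tau+0.63288\tau^2)}{(1-\tau)^2+0.172\tau^2},$$
so $j$ first decreases and then increases. Since $j(0)=0$, $j''(0)<0$ and $j(3/4)<-0.016$, the claim follows.

(3) The left side is affine in $\lambda$. At $\lambda=1$ the claim reads $\Phi(\hat x,y)-\Phi(x_1,y)\le-c$, which follows from parts 1 and 2 after decreasing $c$. At $\lambda=0$, the bounds $|\hat x|<0.397$, (2) and (6) give
$$U(\hat x)-U(x_1)\le\tfrac12\log(0.397^2+\tfrac18)+\tfrac12\log1.172+0.192(0.397+1.147)<-0.25 .$$

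(4) Put $p=1-\lambda$ and $\Lambda=\mathbb E\log|(\lambda y-b)/(y-b)|$. Since $(0.186+0.397)\cdot1.192<0.7$,
$$\Phi(\hat x,\lambda y)\le\Phi(\hat x,y)+\Lambda+0.7p .$$
By part 2 it suffices to show that $\Lambda\le-0.7p$.

If $p\le3/4$, apply inequality (1) to $b$ with $\tau=py/t$, noting that $|y/t-1|<0.161$:
$$e^{2\Lambda}\le(1-0.839p)^2+0.259p^2\le1-1.4p+0.98p^2-0.458p^3\le e^{-1.4p}.$$
If $\lambda\le1/4$, the inequalities (2) give
$$\Lambda\le\log r+4|\lambda y|^2-\log0.963+\tfrac12\log1.192\le-0.91+5.7\lambda^2<-0.7(1-\lambda).\qquad∎$$

## 5. Non-vanishing

**Proposition 8.** *There is an $N_0$ such that $\det[e^{Na_ib_j}]\ne0$ whenever $N\ge N_0$, the $a_i$ are distinct, the $b_j$ are distinct, and each family lies in an open disc of radius $r$.*

*Proof.* Suppose there are counterexamples with $N\to\infty$. Translations multiply the determinant by nonzero factors, so we may assume that both families have mean zero. Below, $c,C>0$ may depend on $\delta$ but not on $N$. Put $\varrho_1=1+\delta$ and $\varrho_2=1+2\delta$.

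There is a nonzero function $f(x)=\sum_jc_je^{Nb_jx}$ that vanishes at every $a_i$. Thus $\gamma=f/P$ is holomorphic. Normalize it so that $\max|\gamma|=1$ on $\overline{\Omega_A(\varrho_1)}$. Define
$$S(x,y)=\sum_j\frac{c_je^{Nx(b_j-y)}}{y-b_j},\qquad\eta(s)=Q(y(s))\,S(\hat x(s),y(s)),\qquad M(\varrho)=\max_{|s|=\varrho}|\eta| .$$
The function $\eta$ is holomorphic on $1\le|s|\le\varrho_2$, and
$$\partial_xS=-Ne^{-Nxy}f(x).\tag{7}$$

**Step 1: two consequences of Stokes' theorem.** Let $H$ be holomorphic near $\overline{\Omega_B(\varrho)}$. The form $H(y)(S(x,y)-S(0,y))\,dy$ has no poles, and its differential is $-NH(y)e^{-Nxy}f(x)\,dx\wedge dy$.

Apply Stokes' theorem on the cylinder $(\hat x(s),\lambda y(s))$, where $|s|=\varrho$ and $0\le\lambda\le1$. The end $\lambda=0$ contributes nothing. Since $|\gamma(\hat x)|\le1$,
$$\Big|\frac1{2\pi i}\oint_{\partial\Omega_B(\varrho)}\frac{H\eta}{Q}\,dy-\sum_jc_jH(b_j)\Big|\le CN\max_{s,\lambda}\big|H(\lambda y)P(\hat x)e^{-N\lambda\hat xy}\big| .$$

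First take $H=Qh$, with $h$ holomorphic. Lemma 7(4) gives, for $1\le\varrho\le\varrho_2$,
$$\Big|\oint_{\partial\Omega_B(\varrho)}h\,\eta\,dy\Big|\le Ce^{-cN}\sup_{\Omega_B(\varrho)}|h| .\tag{8}$$

Next take $\varrho=\varrho_1$ and $H=e^{Nx_1y}h$, where $x_1\in\partial\Omega_A(\varrho_1)$. We have $|e^{Nx_1y}/Q(y)|=|P(x_1)|e^{-N\Phi(x_1,y)}$. So Lemma 7(1) and 7(3) give
$$\Big|\sum_jc_je^{Nx_1b_j}h(b_j)\Big|\le C|P(x_1)|\Big(\frac{M(\varrho_1)}{\sqrt N}+e^{-cN}\Big)\sup_{\Omega_B(\varrho_1)}|h| .\tag{9}$$
Choosing $h=1$ and a point $x_1$ with $|\gamma(x_1)|=1$ yields, for large $N$,
$$M(\varrho_1)\ge c\sqrt N .\tag{10}$$

**Step 2: an upper bound.** Apply Cauchy's formula to $\eta$, as a function of $y$, between $\partial\Omega_B(1)$ and $\partial\Omega_B(\varrho_2)$. The inner integral is controlled by (8). Hence
$$M(\varrho)\le C_\varrho\big(M(1)+e^{-cN}\big)\qquad(1<\varrho<\varrho_2),\tag{11}$$
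with $C_\varrho$ locally bounded.

Let $1\le|s|\le1+\delta/2$. Since $ds/dx$ is within $0.2$ of $1$, the ray $x+\tau s$, $\tau\ge0$, first meets $\partial\Omega_A(\varrho_1)$ at a point $x_1=x+\tau_0s$ with $\tau_0$ comparable to $\delta$.

The function $\Phi(x-\tau s,y)$ vanishes to second order at $\tau=0$. Its third derivative is uniformly bounded near there, because $|x-a_i|\ge1-2r$. So, if $\delta$ was chosen small enough, the inequality of Lemma 7(2) persists for $-\tau_0\le\tau\le0$ with a smaller constant.

By (7),
$$\eta(s)=N\int_{\hat x}^{x_1}\gamma(\xi)\,P(\xi)Q(y)e^{-N\xi y}\,d\xi+Q(y)S(x_1,y).\tag{12}$$
The first term is $O(\sqrt N)$. By (9) with $h(\zeta)=1/(y-\zeta)$, the second is at most
$$Ce^{N\Phi(x_1,y)}(M(\varrho_1)+1)\le Ce^{-cN}(M(\varrho_1)+1).$$
Together with (11), this shows that $M(1)$ and $M(\varrho_1)$ are $O(\sqrt N)$. Consequently $\eta/\sqrt N$ is locally bounded on $1<|s|<\varrho_2$, and the second term of (12) tends to zero.

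**Step 3: winding numbers.** Pass to a subsequence along which $x(s)$, $y(s)$, $\eta/\sqrt N$ and $\gamma(x(s))$ converge locally uniformly. Call the limits $x_*,y_*,\eta_*,\gamma_*$; the last is defined on $1<|s|<\varrho_1$. By (10), $\eta_*\not\equiv0$.

Near $\xi=x$, write $P(\xi)Q(y)e^{-N\xi y}=e^{N\psi(\xi)}$. By (3), $\psi(x)=\psi'(x)=0$ and $\psi''(x)=y'(s)/x'(s)$. Laplace's method in (12) therefore gives
$$\eta_*^2\,y_*'=-2\pi\,\gamma_*^2\,x_*'\qquad(1<|s|<1+\delta/2).\tag{13}$$

Fix a circle in this annulus on which $\eta_*$ has no zeros. For all $k\ge0$ we have $\oint\gamma_*x_*^k\,dx_*=0$ by Cauchy's theorem, and $\oint\eta_*y_*^k\,dy_*=0$ by (8). Thus $\gamma_*$ and $\eta_*$ extend holomorphically to the interiors of the Jordan curves traced by $x_*$ and $y_*$, respectively.

The first curve runs counterclockwise and the second clockwise. So $\gamma_*$ has winding number $\ge0$, and $\eta_*$ has winding number $\le0$. By (6), $x_*'$ has winding number $0$ and $y_*'$ has winding number $-2$. The left side of (13) therefore has winding number $\le-2$, while the right side has winding number $\ge0$. This is a contradiction. ∎

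**Corollary 9.** *$I_N(z)\ne0$ for $N\ge N_0$ and $|z|<1/8$.*

*Proof.* Absorb $\sqrt z$ into both $A$ and $B$. We must show that the entire function $I=\int e^{N\operatorname{Tr}AUBU^*}dU$ of the $2N$ eigenvalues has no zero in the open polydisc of radius $r$.

By the HCIZ formula [9], $I$ is a nonzero constant times
$$\det[e^{Na_ib_j}]\Big/\prod_{i<j}(a_i-a_j)(b_i-b_j).$$
By Proposition 8, its zeros in the polydisc lie in the hyperplanes $a_i=a_j$ and $b_i=b_j$. A nonempty zero set has pure codimension one, so $I$ would vanish on one of these hyperplanes entirely. But each contains the origin, where $I=1$. ∎

## 6. From non-vanishing to the expansion

We prove Theorem 2(a). With Corollary 9, this proves Theorem 1. The first step is to realize prescribed moments in every large dimension.

**Lemma 10.** *Let $\mu$ be a probability measure on the closed unit disc and let $n\ge81d^6$. There are $n$ points of modulus at most $1+1/d$ whose empirical measure has the same moments $m_1,\dots,m_d$ as $\mu$.*

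*Proof.* After rescaling, $\mu$ is supported in $|x|\le d/(d+1)$ and we seek points in the closed unit disc. Sweeping $\mu$ onto the unit circle with the Poisson kernel preserves its moments and gives a density at least $1/(2d+1)$.

Put $L=\lceil2d\sqrt n\rceil$ and $\varepsilon=dL/n\le1/(3d)$. The swept measure equals $\varepsilon\cdot(\text{uniform})+(1-\varepsilon)\mu'$ for a probability measure $\mu'$. Sample $n-dL$ independent points $x_i$ from $\mu'$. The errors $e_k=nm_k-\sum_i x_i^k$ have mean zero and variance at most $n$. So some sample satisfies $\sum_{k\le d}|e_k|\le d\sqrt n\le L/2$.

Write the degree-$d$ Taylor polynomial of $\exp\big(-\sum_{k\le d}e_ku^k/(kL)\big)$ as $\prod_{i\le d}(1-y_iu)$. It differs from $1$ by at most $e^{1/2}-1<1$ on $|u|\le1$, so all $|y_i|<1$. Also $\sum_iy_i^k=e_k/L$ for $k\le d$. Adjoin $L$ copies of each $y_i$ to the $x_i$. ∎

Assume that $I_N$ has no zeros in $|z|<\rho$ for $N\ge N_0$. Constants may now depend on $\rho$ and $N_0$. As observed in [2], $|I_N(z)|\le e^{|z|N^2}$, so $\operatorname{Re}F_N\le\rho$. Carathéodory's inequality gives
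$$\big|[z^d]F_N\big|\le2\rho^{1-d}.\tag{14}$$

Fix $\mu,\nu$. Let $s_\lambda^\mu$ be the Schur function evaluated at the power sums $p_k=m_k(\mu)/\hbar$, and let $c(\square)$ be the content of a box. Define the rational function
$$R_d(\hbar)=\hbar^2\,[z^d]\log\sum_\lambda\frac{z^{|\lambda|}s_\lambda^\mu s_\lambda^\nu}{\prod_{\square\in\lambda}(1+\hbar c(\square))}.$$
We use two standard facts, the character expansion and its interpretation by Jucys–Murphy elements [2, 5]:

- If $n\ge d$ and $\mu,\nu$ are the spectral measures of $n\times n$ matrices, then $R_d(1/n)=[z^d]F_n$.
- Near $\hbar=0$, we have $R_d(\hbar)=\sum_{g\ge0}C_{g,d}\hbar^{2g}$.

Put $n_d=\max(N_0,81)\,d^6$. The function $R_d$ depends only on the first $d$ moments, and $[z^d]F_n$ is homogeneous of degree $d$ in each matrix. So Lemma 10 and (14) give
$$|R_d(1/n)|\le2e^2\rho^{1-d}\qquad\text{for every integer }n\ge n_d .$$

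Let $\Delta_d(\hbar)=\prod_{j=1}^{d-1}(1-j^2\hbar^2)^d$. This clears all poles of $R_d$, and $R_d=O(\hbar^2)$ at infinity. Hence $\Psi=\Delta_dR_d$ is a polynomial of degree at most $2d^2$.

On $[0,1/n_d]$, Markov's inequality gives
$$\|\Psi^{(j)}\|_\infty\le\hbar_d^{-j}\|\Psi\|_\infty,\qquad\hbar_d=(8d^4n_d)^{-1}.$$
Every point of this interval is within $n_d^{-2}$ of some $1/n$ with $n\ge n_d$. Therefore
$$\|\Psi\|_\infty\le2e^2\rho^{1-d}+\frac{8d^4}{n_d}\|\Psi\|_\infty,$$
and so $\|\Psi\|_\infty\le C\rho^{-d}$. By Taylor's formula, $|\Psi|\le eC\rho^{-d}$ on the complex disc $|\hbar|\le\hbar_d$. There $|\Delta_d|\ge1/2$, so Cauchy's estimate gives
$$|C_{g,d}|\le C'\rho^{-d}\hbar_d^{-2g}\qquad(g\ge0).\tag{15}$$
Since $\hbar_d^{-1}=O(d^{10})$, each $C_g$ converges for $|z|<\rho$.

Now take $\mu=\mu_A$ and $\nu=\mu_B$. We claim that
$$\Big|[z^d]F_N-\sum_{g\le k}N^{-2g}C_{g,d}\Big|\le K'_k\,\rho^{-d}(N\hbar_d)^{-2k-2}.$$
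If $N\hbar_d\ge2$, then $N\ge d$, and the left side is a tail of the series for $R_d(1/N)$, which (15) bounds. If $N\hbar_d<2$, then (14) and (15) bound each term separately.

Multiply by $|z|^d$ and sum over $d$, using $\sum_d d^mu^d\le m!\,(1-u)^{-m-1}$ with $m=20k+20$. This proves Theorem 2(a), and hence Theorem 1. ∎

## 7. The constant 1/4

**Proof of Theorem 2(b).** Take $A=B=\operatorname{diag}(1,-1,\dots,-1)$. Then $\operatorname{Tr}AUBU^*=N-4+4|U_{11}|^2$. Hence $I_N(z)=e^{zN(N-4)}\varphi_N(4z)$, where
$$\varphi_N(w)=(N-1)\int_0^1e^{Nwu}(1-u)^{N-2}du=\sum_{m\ge0}\frac{(Nw)^m}{N(N+1)\cdots(N+m-1)} .$$
The series shows that $N^{-1}\log\varphi_N(w)\to0$ for $0<w<1$. The integral shows that the limit is $w-1-\log w>0$ for $w>1$.

If $\varphi_N$ has no zeros in $|w|<4\rho$, the functions $N^{-1}\log\varphi_N$ form a normal family there, since they vanish at $0$ and have real part at most $4\rho$. Every limit vanishes on an interval, hence identically. So $4\rho\le1$. ∎

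**Proof of Theorem 3.** A limiting spectral measure of $B_N$ has moments $-\delta_{1k}$. Sweeping it onto the circle of radius $M$ gives the density $1-(2/M)\cos\theta$. Hence $M\ge2$, and $M=2$ is attainable.

Now $1/(8M)\ge1/(4M^2)$, with equality at $M=2$. After rescaling $A$, it therefore suffices to prove the following. For probability measures $\mu$ on the closed unit disc, the series
$$C_g(z)=\sum_{d\ge1}\frac{z^d}{d!}\sum_{\alpha\vdash d}(-1)^{\ell(\alpha)}\vec H_g(\alpha,1^d)\,m_\alpha(\mu)$$
are holomorphic for $|z|<1/8$, and no larger radius works for all $\mu$.

Put $J(s)=\int(1-4sa)^{-1/2}d\mu(a)$, and let $s=s(z)$ solve $z=sJ(s)^2$. With $p_k=-m_k(\mu)$, the variables of [1, Theorem 0.5] become $1-\gamma=J$ and $1-\eta=J+2sJ'$. That theorem and the genus-zero computation in [1, §3] state that:

- $(2z\partial_z-1)(2z\partial_z)C_0=(1-J^2)/2$;
- $C_1$ is a linear combination of $\log J$ and $\log(1-\eta)$;
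- for $g\ge2$, $C_g$ is a polynomial in $(1-\eta)^{-1}$ and the $(s\partial_s)^j\eta$.

For $|u|<1$ we have $\operatorname{Re}(1-u)^{-1}>1/2$, so $\operatorname{Re}(1-u)^{-1/2}>1/\sqrt2$. Thus $|J|^2>1/2$ on $|s|<1/4$. By Rouché's theorem, for $|z|<1/8$ the equation $z=sJ^2$ has exactly one root in that disc, and it is simple. Hence $s(z)$ is holomorphic and $J(1-\eta)=dz/ds\ne0$. So every $C_g$ is holomorphic for $|z|<1/8$.

For sharpness, take $\mu=(1-\varepsilon)\delta_{-1}+\varepsilon\delta_1$, so that
$$z=s\Big(\frac{1-\varepsilon}{\sqrt{1+4s}}+\frac{\varepsilon}{\sqrt{1-4s}}\Big)^2 .\tag{16}$$
Suppose that $C_0$ is holomorphic on $|z|<\rho$ for all small $\varepsilon>0$, where $1/8<\rho<1/5$. Then $J^2$ continues holomorphically to this disc, so $s_\varepsilon(z)=z/J^2$ continues meromorphically. It still satisfies (16) for some choice of the square roots.

By (16), $s_\varepsilon$ omits the values $\pm1/4$. A pole would force $|z|=((1-\varepsilon)^2+\varepsilon^2)/4>\rho$, so it omits $\infty$ too. By Montel's theorem the family $(s_\varepsilon)$ is normal.

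On the other hand, (16) is an increasing map of $(0,1/4)$ onto $(0,\infty)$. As $\varepsilon\to0$, its inverse tends to $z/(1-4z)$ on $(0,1/8)$ and to the constant $1/4$ on $(1/8,\rho)$. No meromorphic function has both restrictions. This contradiction completes the proof. ∎
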